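\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=0.9cm}

\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\def\CH{\mathrm{CH}}\def\CHM{\mathrm{CHM}}\def\Coh{\mathrm{Coh}}\def\Bun{\mathrm{Bun}}
\def\id{\mathrm{id}}\def\pr{\mathrm{pr}}\def\res{\mathrm{res}}\def\cores{\mathrm{cor}}
\def\ext{\mathrm{ext}}\def\RG{\mathrm{R}\Gamma}
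\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cL{\mathcal L}\def\cN{\mathcal N}
\def\cO{\mathcal O}\def\cP{\mathcal P}\def\cT{\mathcal T}\def\cX{\mathcal X}
\def\GG{\mathbb G}\def\PP{\mathbb P}\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}
\def\fh{\mathfrak h}

\title[Integral motives of moduli spaces of bundles]{Integral motives of moduli spaces of bundles on curves with and without fixed determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu, Hoskins and Pepin Lehalleur proved that, for coprime rank and degree, the rational Chow motive of the moduli space of stable vector bundles on a curve is the tensor product of the motives of the Jacobian and of the moduli space with fixed determinant. We prove this with integer coefficients, over every field. More precisely, we show that the relative integral motive of the determinant morphism is constant. In particular, the integral motive of the moduli space with fixed determinant does not depend on the determinant. For a curve with a rational point, we also obtain an analogue in every rank and degree for the integral Chow groups of the stack of semistable bundles. The main tool is a multiplicative filtration on the integral Chow groups of symmetric powers of the curve, which yields a nilpotence theorem for the relevant correspondences.
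\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a field $k$ and a curve $C$ over $k$ which is smooth, projective and geometrically connected, of genus $g\geq 1$. For coprime integers $n\geq 1$ and $d$, the stable vector bundles of rank $n$ and degree $d$ on $C$ are parametrised by a smooth projective variety $\cN$. Taking determinants defines a smooth morphism $\det\colon\cN\to\Pic^d(C)$, and we write $\cN_\cL$ for its fibre over a line bundle $\cL$.

The comparison between $\cN$ and $\cN_\cL$ goes back to Harder and Narasimhan \cite{HN}. Tensor product gives a covering
\[\phi\colon \cN_\cL\times\Jac(C)\to\cN\]
with group $\Jac(C)[n]$. They showed that this group acts trivially on the $\ell$-adic cohomology of $\cN_\cL$, so that $\cN$ has the $\QQ_\ell$-cohomology of a product. Over the complex numbers, Atiyah and Bott \cite{AB} gave another proof and showed that both spaces have torsion-free cohomology. Fu, Hoskins and Pepin Lehalleur \cite[Theorem 1.1]{FHPL} lifted the theorem of Harder and Narasimhan to an isomorphism
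\begin{equation}\label{eq rational}
\fh(\cN)\simeq\fh(\cN_\cL)\otimes\fh(\Jac(C))
\end{equation}
of Chow motives with rational coefficients.

The isomorphism \eqref{eq rational} connects the computations for $\cN$ and for the stack of bundles in \cite{dB,HPL} with the explicit decompositions for $\cN_\cL$ in ranks $2$ and $3$ in \cite{FHPL,FHPL3,GL}. For recent work on rational motives of these moduli spaces over families of curves, see \cite{GS}.

The proof of \eqref{eq rational} in \cite{FHPL} needs rational coefficients for two reasons. First, the isomorphism is induced by $\phi$, which has degree $n^{2g}$ and so cannot induce an isomorphism at any prime dividing $n$. Second, the passage from cohomology to motives relies on finite-dimensionality and conservativity, which give no control over torsion cycles.

\subsection{Results for coprime rank and degree}

Our main result is that \eqref{eq rational} nevertheless holds integrally (see Theorem \ref{thm general}).

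\begin{thm}\label{main thm}
Let $n$ and $d$ be coprime and let $\cL$ be a line bundle of degree $d$ on $C$. Then
\[\fh(\cN)\simeq\fh(\cN_\cL)\otimes\fh(\Jac(C))\quad\text{in }\CHM(k,\ZZ).\]
More precisely, the morphism $\det\colon\cN\to\Pic^d(C)$ and the projection $\cN_\cL\times\Pic^d(C)\to\Pic^d(C)$ have isomorphic relative Chow motives with integer coefficients, by an isomorphism which is the identity on the fibre over $\cL$.
\end{thm}

The field is arbitrary, its characteristic is not inverted and may divide $n$, and $C$ need not have a rational point. The proof uses neither \eqref{eq rational} nor the theorem of Harder and Narasimhan. We deduce the following consequences in \S\ref{sec consequences}.

\begin{cor}\label{main cor}
Under the hypotheses of Theorem \ref{main thm}, the following statements hold.
\begin{enumerate}
\item For every $\cL'\in\Pic^d(C)(k)$, we have $\fh(\cN_{\cL'})\simeq\fh(\cN_\cL)$ in $\CHM(k,\ZZ)$.
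\item There is an isomorphism of integral Chow groups $\CH^*(\cN)\simeq\CH^*(\cN_\cL\times\Jac(C))$, and the restriction $\CH^*(\cN)\to\CH^*(\cN_\cL)$ is split surjective.
\item There are isomorphisms of algebraic $K$-groups $K_i(\cN)\simeq K_i(\cN_\cL\times\Jac(C))$ for all $i$.
\end{enumerate}
\end{cor}

Note that the usual identification of $\cN_{\cL'}$ with $\cN_\cL$ requires an $n$th root of $\cL'\otimes\cL^{-1}$, which need not exist over $k$.

\subsection{Results for arbitrary rank and degree}

Without the coprimality assumption, we work with the stack $\Bun^{ss}_{n,d}$ of semistable bundles and its fibre $\Bun^{ss}_{n,\cL}$ over the point $\cL$ of the Picard variety.

\begin{thm}\label{main thm stack}
Assume that $C(k)\neq\emptyset$. Let $n\geq 1$ and $d$ be arbitrary and let $\cL$ be a line bundle of degree $d$. For each $i$ there is an isomorphism of integral Chow groups
\[\CH^i(\Bun^{ss}_{n,d}\times T)\simeq\CH^i(\Bun^{ss}_{n,\cL}\times\Jac(C)\times T),\]
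which is natural in the smooth $k$-variety $T$.
\end{thm}

We do not treat the singular coarse moduli spaces. Our isomorphisms depend on choices, and we do not claim that they respect intersection products.

\subsection{Strategy of the proof}

Suppose first that $C(k)\neq\emptyset$. We realise the relative motive of $\cN$ as the image of a family of projectors, parametrised by $\Pic^d(C)$, on the motive of one fixed Quot scheme. It is then enough to show that this family differs from a constant family by a nilpotent correspondence. With rational coefficients this is automatic (Lemma \ref{lem rational nilp}); with integer coefficients it is the heart of the matter.

To prove it, we construct in \S\ref{sec filtration} a finite multiplicative filtration on the integral Chow groups of products of symmetric powers of $C$. In \S\ref{sec stacks} we extend it to stacks of coherent sheaves, and we split off the semistable locus by an explicit operator which respects both the filtration and the determinant. Nilpotence follows in \S\ref{sec main}. There we also remove the assumption $C(k)\neq\emptyset$, by treating separately the primes which do and do not divide $n$.

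Several ingredients have a long history. The approximation of stacks of sheaves by Quot schemes of torsion quotients follows ideas of Bifet, Ghione and Letizia \cite{BGL} and Heinloth \cite{Heinloth}; see \cite{HPL,HPLcoh} for rational motivic versions. Writing a diagonal as a Chern class is the method of Ellingsrud--Str\o mme and Beauville \cite{Beauville}. The use of Euler classes to split the Harder--Narasimhan stratification is due to Atiyah and Bott \cite{AB}. The decomposition in \S\ref{sec weights} is closely related to the integral results of Moonen and Polishchuk \cite{MP} on symmetric powers of curves.

\section{Background on motives and stacks}

\subsection{Relative Chow motives}

For a smooth projective $k$-variety $S$ and a ring $R$, let $\CHM(S,R)$ be the category of Chow motives of smooth projective $S$-schemes, as in \cite{DM}. We use the contravariant convention, so that
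\[\Hom(\fh_S(X),\fh_S(X'))=\CH^{\dim(X/S)}(X\times_SX')\otimes R.\]
Coefficients are integral unless stated otherwise. There is a functor forgetting the base $S$, and a fibre functor for each point of $S(k)$. For a motive $M$ over $k$, we write $M_S$ for the constant motive over $S$.

We write $X_T=X\times_ST$. A family of maps $\CH^*(X_T)\to\CH^*(X'_T)$ is \emph{natural} if it commutes with pull-backs and proper push-forwards in $T$ and with multiplication by classes from $T$. By Manin's identity principle, a natural family which preserves codimension is induced by a unique morphism $\fh_S(X)\to\fh_S(X')$, namely the image of the diagonal for $T=X$.

\begin{lemma}\label{lem idempotents}
Two idempotents $e,e'$ of a ring whose difference is nilpotent are conjugate.
\end{lemma}
\begin{proof}
Put $u=e'e+(1-e')(1-e)$ and $u'=ee'+(1-e)(1-e')$. Then $ue=e'u$, and the element $uu'=u'u=1-(e-e')^2$ is invertible.
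\end{proof}

\begin{lemma}\label{lem rational nilp}
Let $S$ be an abelian variety of dimension $g$ and $M\in\CHM(k,\QQ)$. Any composite of $2g+1$ endomorphisms of $M_S$ which vanish at the origin is zero.
\end{lemma}
\begin{proof}
By \cite{DM}, we have $\fh(S)=\bigoplus_{i=0}^{2g}\fh^i(S)$ with rational coefficients, where $[m]^*$ acts by $m^i$ on $\fh^i(S)$. This decomposition is therefore multiplicative. An endomorphism vanishing at the origin is a morphism $M\to M\otimes\fh^{>0}(S)$, and the $(2g+1)$-fold product on $\fh^{>0}(S)$ is zero.
\end{proof}

\subsection{Stacks of coherent sheaves}\label{sec background stacks}

The stacks we use are smooth over $k$, and their quasi-compact open substacks are quotient stacks. We define $\CH^i$ as the inverse limit, over these open substacks, of the integral Chow groups of \cite{EG,Kresch}. Removing a closed substack of codimension greater than $i$ does not change $\CH^i$. We have $\CH^*(\cX\times B\GG_m)=\CH^*(\cX)[t]$, and we also write $t$ for the tautological line bundle on $B\GG_m$. A \emph{parameter space} is a smooth quotient stack $T$ of finite type.

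Let $\Coh_\gamma$ be the smooth stack of coherent sheaves on $C$ with rank and degree $\gamma=(n,d)$. For families of sheaves, $\RG$ and $\RHom$ are always taken along $C$. We recall the following standard facts; see \cite{GPHS,Heinloth}.

For $\gamma=\gamma'+\gamma''$, the stack $\cE$ of exact sequences $0\to E'\to E\to E''\to 0$ gives a diagram
\begin{equation}\label{eq Hall}
\Coh_{\gamma'}\times\Coh_{\gamma''}\xleftarrow{\ q\ }\cE\xrightarrow{\ p\ }\Coh_\gamma .
\end{equation}
Here $q$ is a vector bundle stack, so $q^*$ is an isomorphism on Chow groups. The morphism $p$ is a relative Quot scheme, with relative tangent complex $\RHom(E',E'')$.

If $n\geq 1$, then $\det\colon\Coh_\gamma\to\Pic^d(C)$ is smooth. Indeed, its differential at $E$ is dual to the injection $H^0(\omega_C)\to\Hom(E,E\otimes\omega_C)$. The Harder--Narasimhan strata, where torsion sheaves have slope $\infty$, are quasi-compact and smooth over $\Pic^d(C)$. Only finitely many of them have codimension below a given bound. Hence in each codimension our inverse limits stabilise, and the usual localisation sequences are available.

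\section{A filtration on the integral Chow groups of symmetric powers}\label{sec filtration}

Throughout this section we fix a point $o\in C(k)$. We write $C^{(m)}$ for the $m$th symmetric power.

\subsection{Weights}\label{sec weights}

We denote all sum maps $C^{(a_1)}\times\dots\times C^{(a_l)}\to C^{(a_1+\dots+a_l)}$, and products of such maps, by $\sigma$. They are finite, flat and generically \'etale. The same is then true of the fibre product of two sum maps over their common target. Its components are the birational images of the varieties $\prod C^{(r_{ij})}$, where $(r_{ij})$ runs over the matrices of natural numbers with the given row and column sums. This gives the identity of correspondences
\begin{equation}\label{eq Mackey}
\sigma^*\sigma_*=\sum_{(r_{ij})}\sigma_*\sigma^*.
\end{equation}

Consequently the motives $H^m=\fh(C^{(m)})$ form a graded bialgebra $H$, with product $\sigma_*$ and coproduct $\sigma^*$. It is connected, commutative and cocommutative. Such bialgebras are Hopf algebras, and they form an additive category in which addition is convolution and the direct sum is the tensor product.

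Let $\epsilon_0$ act on $H^m$ as the pull-back along the constant map with value $mo$, and let $\epsilon_2$ be its transpose. Clearly $\epsilon_0$ commutes with $\sigma^*$. It also commutes with $\sigma_*$, because $\sigma^*[(a+b)o]=\binom{a+b}{a}[(ao,bo)]$ and $\sigma_*1=\binom{a+b}{a}$. Thus $\epsilon_0$ and $\epsilon_2$ are Hopf algebra endomorphisms, and they are orthogonal idempotents. Let $\epsilon_1=1-\epsilon_0-\epsilon_2$ in the ring of Hopf algebra endomorphisms, and let $H_i$ be the image of $\epsilon_i$. We obtain an isomorphism of graded Hopf algebras
\[H\simeq H_0\otimes H_1\otimes H_2 .\]
The summand $H_0^{a_0}\otimes H_1^{a_1}\otimes H_2^{a_2}$ of $H^{a_0+a_1+a_2}$ is cut out by the projector
\begin{equation}\label{eq projectors}
\pi_{a_0,a_1,a_2}=\sigma_*\circ(\epsilon_0\otimes\epsilon_1\otimes\epsilon_2)\circ\sigma^*.
\end{equation}
We give it \emph{weight} $a_1+2a_2$. Let $\pi_w$ be the projector onto the part of weight $w$, and let $W_w$ be the sum of the parts of weight at most $w$. Weights add under tensor products.

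\begin{prop}\label{prop weights}
The weights of $\fh(C^{(m)})$ have the following properties.
\begin{enumerate}
\item The maps $\sigma^*$ and $\sigma_*$ preserve weights.
\item The weights lie between $0$ and $2m$, and $\pi_0=\epsilon_0$, $\pi_{2m}=\epsilon_2$ and ${}^t\pi_w=\pi_{2m-w}$.
\item The intersection product maps $W_w\otimes W_{w'}$ to $W_{w+w'}$.
\item The filtration $W$ does not depend on $o$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (i) holds by construction. Transposition exchanges $\sigma^*$ with $\sigma_*$ and $\epsilon_0$ with $\epsilon_2$, so it fixes $\epsilon_1$. With \eqref{eq projectors}, this gives (ii).

By \eqref{eq Mackey} and the projection formula, the intersection product of two push-forwards under $\sigma$ is a sum over $3\times 3$ matrices $(r_{ij})$. Each term is obtained by applying coproducts, then intersection products on the varieties $C^{(r_{ij})}$, and then $\sigma_*$. The $H_i$ are stable under the coproduct. So for (iii) it suffices to show that the intersection product maps $H_i^r\otimes H_j^r$ to $W_{(i+j)r}$. If $i=0$ or $j=0$, this is multiplication by the unit. Otherwise $(i+j)r\geq 2r$, and there is nothing to prove.

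Let $\epsilon_i'$ be the idempotents attached to another point. Directly from the definitions, we have $\epsilon_0\epsilon_0'=\epsilon_0'$, $\epsilon_2\epsilon_0'=0$ and $\epsilon_2\epsilon_2'=\epsilon_2$. Hence $\epsilon_2\epsilon_1'=0$. Thus $H_0'\subset H_0$ and $H_1'\subset H_0\otimes H_1$, so that $(H_i')^r\subset W_{ir}$ for $i=0,1,2$. Now (iv) follows from (i) and symmetry.
\end{proof}

On a projective space, we give the $i$th power of the hyperplane class $h$ weight $2i$.

\begin{defn}\label{def filtration}
A \emph{basic variety} is a finite product $Y$ of symmetric powers of $C$, projective spaces and Picard varieties $\Pic^e(C)$. Let $u\colon\widetilde Y\to Y$ be the birational morphism obtained by replacing each $\Pic^e(C)$ with $C^{(g)}$, via $D\mapsto\cO(D+(e-g)o)$. For a parameter space $T$ and $s\in\ZZ$, define a graded subgroup
\[F^s(Y;T)\subset\CH^*(Y\times T)\]
as follows: a class $x$ of codimension $i$ belongs to it if $u^*x$ has weights at most $2i-s$ along $\widetilde Y$. The factor $T$ carries no weight, and we omit it if it is a point.

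A cycle on $Y$ is \emph{admissible} if it lies in $F^0(Y)$. A morphism of basic varieties is \emph{admissible} if its graph is admissible.
\end{defn}

\begin{lemma}\label{lem formal}
The groups $F^s(Y;T)$ have the following properties.
\begin{enumerate}
\item We have $F^s\cdot F^{s'}\subset F^{s+s'}$, and $F^s$ is zero in codimension $i$ if $s>2i$.
\item They are preserved by pull-back in $T$, and by pull-back and push-forward along projections and admissible morphisms. Composites and tuples of admissible morphisms are admissible.
\item Between products of symmetric powers and projective spaces, all projections, sum maps and constant maps to rational points are admissible.
\item Let $P=\Pic^d(C)$ and $\cL\in P(k)$. If $x\in F^0(Y\times P)$, then $x-x|_\cL\times[P]\in F^1(Y;P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $u_*u^*=\id$, part (i) and the assertions on projections in (ii) can be checked on $\widetilde Y$. There they follow from Proposition \ref{prop weights}, as push-forward along $C^{(m)}$ factors through $\pi_{2m}$. The rest of (ii) follows by writing pull-backs, push-forwards and composites in terms of graphs.

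The relation ${}^t\pi_w=\pi_{2m-w}$ shows that a correspondence of degree $0$ which preserves weights has weight equal to twice its codimension. Zero-cycles are trivially admissible. This gives (iii).

For (iv), pull back to $\widetilde Y\times C^{(g)}$. The component of $x$ of weight $0$ along $C^{(g)}$ is the constant class $x|_{\cO(do)}$. All other components have weight at most $2i-1$ along $\widetilde Y$, where $i$ is the codimension of $x$. Hence $x-x|_{\cO(do)}\times[P]\in F^1(Y;P)$. Subtracting from this class its pull-back along the constant map $P\to P$ with value $\cL$ gives the claim.
\end{proof}

\subsection{Chern classes}

We next show that the natural Chern classes are admissible. The Grothendieck--Riemann--Roch theorem would only give this up to torsion, so we use a pencil on $C$ instead.

Choose $m\geq 2g$ invertible in $k$. By Riemann--Roch there is a morphism $\varphi\colon C\to\PP^1$ with $\varphi^*\infty=mo$, and it is separable. Pull-back of divisors defines
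\[\varphi_j\colon\PP^j=(\PP^1)^{(j)}\to C^{(jm)}.\]

\begin{lemma}\label{lem pencil}
The morphisms $\varphi_j$ are admissible.
\end{lemma}
\begin{proof}
The graph of $\varphi_j$ has class $\sum_l h^l\times\varphi_{j*}[\PP^l]$, and $\varphi_{j*}[\PP^l]$ is obtained from $z=\varphi_{l*}[\PP^l]$ by adding a multiple of $o$. So it suffices to show that $z$ is admissible. As $z$ has dimension $l$, this means that $\pi_{a_0,a_1,a_2}z=0$ whenever $2a_0+a_1<2l$.

Put $l'=l-a_0$, so that $a_1<2l'$. Restrict $\sigma^*z$ to $\{a_0o\}\times C^{(a_1)}\times C^{(a_2)}$ and push forward to obtain a class $z'\in\CH_{l'}(C^{(a_1)})$. By \eqref{eq projectors}, it is enough to show that $\epsilon_1z'=0$.

The divisors $B\in\PP^l$ with $\varphi^*B\geq a_0o$ form a linear subspace, which contains the linear subspace $\PP^{l'}=\{B\geq a_0\infty\}$. The refined intersection of $[\PP^l]$ with $a_0o+C^{(a_1+a_2)}$ is therefore an integer multiple of $[\PP^{l'}]$. Hence $z'$ is a combination of $l'$-dimensional subvarieties $Z$ of
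\[\{D\in C^{(a_1)}: D\leq\varphi^*(B+a_0\infty)\text{ for some }B\in(\PP^1)^{(l')}\}.\]

Let $D$ be the generic divisor of such a $Z$. For dimension reasons, the part of $D$ away from $o$ lies over exactly $l'$ algebraically independent geometric points of $\PP^1$. This part is \'etale, as $\varphi$ is separable. Let $D_1\leq D$ consist of those of its points which are alone in their fibre, and write $D=D_1+D_2$. This decomposition is defined over $k(Z)$, and $r=\deg D_1$ is positive because $a_1<2l'$. The closure $Z_2$ of $D_2$ has dimension at most $l'-r$. Therefore $(D_1,D_2)$ is the generic point of $C^{(r)}\times Z_2$, and this variety maps birationally onto $Z$. Since $[C^{(r)}]$ lies in $H_0^r$ and $r>0$, we find
\[\epsilon_1[Z]=\sigma_*\big(\epsilon_1[C^{(r)}]\times\epsilon_1[Z_2]\big)=0.\qedhere\]
\end{proof}

Let $Y$ be basic. A relative effective divisor on $C\times Y$ is \emph{admissible} if the corresponding morphism to a symmetric power is admissible. A line bundle $\Lambda$ on $C\times Y$ is \emph{admissible} if both the corresponding morphism to a Picard variety and the class $c_1(\Lambda|_{o\times Y})$ are admissible. Let $\cP$ denote the Poincar\'e bundle on $C\times\Pic^e(C)$ which is trivial along $o$.

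\begin{prop}\label{prop Chern}
The identity, tensor product and inverse maps of Picard varieties are admissible, as are the Abel--Jacobi maps and the constant maps to rational points. For every admissible line bundle $\Lambda$, the Chern classes of $\RG(\Lambda)$ are admissible.
\end{prop}
\begin{proof}
Call a class in $K_0(Y)$ admissible if its Chern classes are. Such classes form a group, which is stable under tensoring with line bundles whose first Chern class is admissible.

Let $\cD,\cD'$ be the universal divisors over $C^{(a)}\times C^{(b)}$, and put $V_N=\RG(\cO(\cD'+No)|_{\cD})$. If $b\geq a$, the canonical section of $V_0$ has zero scheme $\{D\leq D'\}\simeq C^{(a)}\times C^{(b-a)}$. So $c_a(V_0)$ is admissible by Lemma \ref{lem formal}. For arbitrary $b$, pull back this class from $C^{(a)}\times C^{(b+jm)}$ along
\[C^{(a)}\times C^{(b)}\times\PP^j\to C^{(a)}\times C^{(b+jm)},\qquad (D,D',B)\mapsto(D,D'+\varphi^*B).\]
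The family of divisors $\varphi^*B$ has line bundle $\cO(jmo)\boxtimes\cO(1)$. Thus Lemma \ref{lem pencil} shows that $\sum_ic_i(V_{jm})h^{a-i}$ is admissible. For $j\geq a$, it follows that $V_{jm}$ is admissible.

In $K_0$ we have
\[V_N=\RG(\cO(\cD'+No))-\RG(\cO(\cD'-\cD+No)).\]
Take $N=jm$ large. Restricting to the diagonal in the case $a=b$ shows that the first term is admissible. Hence so is the second, for all $a$. Changing $N$ by one changes the second term by a line bundle with first Chern class $[o+C^{(b-1)}]-[o+C^{(a-1)}]$, which is admissible. We conclude that
\begin{equation}\label{eq RGamma}
\RG(\cO(\cD'-\cD+No))\text{ is admissible for all }N\in\ZZ.
\end{equation}

Taking $a=0$ and $b=g$ and twisting by a line bundle shows that $\RG(\cP)$ is admissible. An admissible $\Lambda$ is a pull-back of $\cP$ twisted by $\Lambda|_{o\times Y}$, so $\RG(\Lambda)$ is admissible too.

Finally, the degeneracy locus of $\RG(\cP)$ on $\Pic^0(C)$ is the reduced origin. Porteous' formula \cite[Theorem 14.4]{Fulton} gives $[0]=c_g(-\RG(\cP))$. After pull-back by $u$, the graph of each morphism in the statement becomes the pull-back of $[0]$ along a morphism given by $\cO(\cD'-\cD+No)$, for some admissible divisors $\cD$ and $\cD'$. It is therefore admissible by \eqref{eq RGamma}.
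\end{proof}

In particular, admissible line bundles form a group. It contains the constant line bundles, and the line bundles of admissible divisors.

\begin{lemma}\label{lem base point}
The groups $F^s(Y;T)$ and the notion of admissible line bundle do not depend on $o$. The groups $F^s(Y;T)$ are preserved by restriction and corestriction for finite extensions of $k$.
\end{lemma}
\begin{proof}
Let $u'$ be the morphism of Definition \ref{def filtration} for another point $o'$. It differs from $u$ by a translation, so it is admissible with respect to $o$. As $u'_*u'^*=\id$, we have $x\in F^s$ if and only if $u'^*x\in F^s$. The independence of $F^s$ now follows from Proposition \ref{prop weights}(iv).

For line bundles, it remains to note that $c_1(\cP|_{o'})$ pulls back to the admissible class $[o'+C^{(g-1)}]-[o+C^{(g-1)}]$. The last assertion holds because $u$ and the $\pi_w$ are defined over $k$.
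\end{proof}

\section{Chow groups of stacks of coherent sheaves}\label{sec stacks}

Whenever the filtration $F$ is mentioned, we assume that $C(k)\neq\emptyset$.

\subsection{The filtration on stacks}\label{sec tests}

Let $\cX$ be the product of a basic variety $Y$ and finitely many stacks $\Coh_\gamma$. An \emph{elementary family} is either the line bundle $\cP$, parametrised by $\Pic^e(C)$, or its restriction $\cP|_\cD$ to the universal divisor, parametrised by $\Pic^e(C)\times C^{(m)}$. Given elementary families $E_1,\dots,E_r$ with bases $Y_1,\dots,Y_r$, consider a morphism
\[\theta\colon Y\times Y_1\times\dots\times Y_r\times B\GG_m^r\to\cX\]
which is the identity on $Y$, and for which each sheaf is a direct sum of some of the $E_i\otimes t_i$, every index being used once. We call such a morphism a \emph{test}.

\begin{defn}
A class $x\in\CH^*(\cX\times T)$ lies in $F^s(\cX;T)$ if, for every test $\theta$, all coefficients of the polynomial $\theta^*x$ in $t_1,\dots,t_r$ lie in $F^s(Y\times\prod Y_i;T)$.
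\end{defn}

Call a morphism from a basic variety to $\cX$ \emph{split} if its component in $Y$ is admissible, and each of its sheaves is a direct sum of admissible line bundles and of restrictions of such line bundles to admissible divisors. Then $x\in F^s$ if and only if its pull-back along every split morphism lies in $F^s$. Indeed, a split morphism factors through a test, with admissible divisor classes substituted for the $t_i$. Conversely, a test becomes split when $B\GG_m$ is approximated by a projective space.

It follows that $F$ is multiplicative. It is preserved by pull-back along any morphism which takes split morphisms to split morphisms, such as projections, diagonals and direct sums. By Proposition \ref{prop Chern}, $F^0(\cX)$ contains the Chern classes of $\RHom(E,E')$, where each of $E$ and $E'$ is a universal sheaf or a constant line bundle. Lemma \ref{lem formal}(iv) and Lemma \ref{lem base point} remain true with $\cX$ in place of $Y$.

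\subsection{Hall products}

\begin{prop}\label{prop Hall}
With the notation of \eqref{eq Hall}, the operator $p_*q^*$ maps $F^s(\Coh_{\gamma'}\times\Coh_{\gamma''}\times\cX;T)$ to $F^s(\Coh_\gamma\times\cX;T)$.
\end{prop}
\begin{proof}
After pulling back along a test of $\cX$ and taking coefficients, we may assume that $\cX$ is basic. We suppress the factor $\cX\times T$, which is not affected by what follows. Fix a test $\theta$ of $\Coh_\gamma$, given by $E=\bigoplus E_i\otimes t_i$ over $Y\times B\GG_m^r$, where now $Y=\prod Y_i$.

The torus $\GG_m^r$ acts on the relative Quot scheme of $E$ over $Y$. Its fixed scheme parametrises the graded subsheaves $\bigoplus E_i'$, with quotients $\bigoplus E_i''$. A subsheaf of $\cP$ is either zero or of the form $\cP(-D)$. A subsheaf of $\cP|_D$ is of the form $\cP(-D_1)|_{D_2}$ with $D=D_1+D_2$. Hence each fixed component $Z$ is a basic variety, the map $\pr_Z\colon Z\to Y$ is admissible, and the families $E_i'$ and $E_i''$ are split. Moreover
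\begin{equation}\label{eq dim}
\dim Z-\dim Y=\sum_i\chi(E_i',E_i'').
\end{equation}

Put $e(V,t)=\sum_lc_l(V)t^{\rk V-l}$ for $V\in K_0(Z)$. We claim that, after inverting only the element $\delta=\prod_{i<j}(t_i-t_j)$, we have
\begin{equation}\label{eq localisation}
\theta^*p_*q^*x=\sum_Z\pr_{Z*}\left(\frac{x\big(\bigoplus E_i'\otimes t_i,\ \bigoplus E_i''\otimes t_i\big)}{\prod_{i\neq j}e\big(\RHom(E_i',E_j''),\,t_j-t_i\big)}\right).
\end{equation}
This is an instance of the virtual localisation formula of Graber and Pandharipande \cite{GP}. We recall the argument, to check that no integers need to be inverted.

Over a quasi-compact open substack of $\Coh_\gamma$ containing the image of $\theta$, embed $\cE$ by $\iota$ in a Grassmann bundle $G$ of the bundle of sections of a sufficiently positive twist of the universal sheaf. As both stacks are smooth, $\iota$ is a regular embedding. The pull-back $\theta^*G$ is a Grassmann bundle of a sum $\bigoplus V_i\otimes t_i$, and its fixed components $G_a$ are products of Grassmann bundles over $Y$. It is filtered by affine bundles over the $G_a$, with weights of the form $t_j-t_i$. So push-forward from $\bigsqcup G_a$ is surjective once $\delta$ is inverted. By the self-intersection formula, every equivariant class $y$ on $\theta^*G$ is then the sum of the push-forwards of the classes $y|_{G_a}/e(N_{G_a})$.

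Apply this to the pull-back $y$ of $\iota_*q^*x$. The fibre product $G_a\times_G\cE$ is a disjoint union of some of the smooth varieties $Z$. By the excess intersection formula \cite[Theorem 6.3]{Fulton}, $y|_{G_a}$ is the sum of the push-forwards of the classes $x|_Z$, multiplied by the Euler classes of the excess bundles. In $K$-theory, $N_\iota$ is the relative tangent bundle of $G$ minus $\RHom(E',E'')$. By \eqref{eq dim}, the fixed part of the excess bundle has rank zero. The excess bundle is therefore the moving part of $N_\iota|_Z$, whose class is
\[N_{G_a}-\sum_{i\neq j}\RHom(E_i',E_j'')\otimes t_j\otimes t_i^{-1}.\]
This proves \eqref{eq localisation}.

Now let $x\in F^s$. By \eqref{eq localisation} and Proposition \ref{prop Chern}, the polynomial $\delta^N\theta^*p_*q^*x$ has coefficients in $F^s$ for $N$ large. Multiplication by $\delta$ is injective on polynomials with coefficients in any abelian group, in particular in $\CH^*/F^s$. Hence $\theta^*p_*q^*x$ has coefficients in $F^s$.
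\end{proof}

Let $Q$ be the Quot scheme of torsion quotients of length $\ell$ of $\cO_C^r$. It is smooth and projective of dimension $r\ell$, and maps to $\cT=\Coh_{(0,\ell)}$. We write $\int_Q$ for pull-back from $\cT$ to $Q$ followed by push-forward along $Q$.

\begin{cor}\label{cor integral}
The operator $\int_Q$ maps $F^s(\cT\times\cX;T)$ to $F^s(\cX;T)$.
\end{cor}
\begin{proof}
Take $\gamma=(r,0)$ and $\gamma''=(0,\ell)$. Then $p$ is smooth over the locus of vector bundles, and its fibre over $\cO_C^r$ is $Q$. Thus $\int_Qx$ is the restriction of $p_*q^*(1\times x)$ to the point $\cO_C^r$.
\end{proof}

Let $G_1$ and $G_2$ be the universal quotients on $Q\times Q$, and let $S_1$ be the kernel of $\cO^r\to G_1$. The diagonal is the zero scheme of the canonical section of the vector bundle $\RHom(S_1,G_2)$. Hence
\begin{equation}\label{eq diagonal}
[\Delta_Q]=c_{r\ell}\big(\RHom(\cO^r-G_1,G_2)\big),
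\end{equation}
and in particular this class is pulled back from $\cT\times\cT$.

\subsection{Splitting off the semistable locus}

From now on we fix $\gamma=(n,d)$ with $n\geq 1$. We abbreviate $\Coh=\Coh_\gamma$, $\Bun^{ss}=\Bun^{ss}_{n,d}$ and $P=\Pic^d(C)$. For a parameter space $T\to P$, a subscript $T$ denotes the fibre product over $P$, formed using the determinant.

\begin{prop}\label{prop HN}
Over any field $k$, there is an operator $\varpi$ on $\CH^*(\Coh_T)$ which preserves codimension, is natural in $T\to P$, commutes with field extensions, and has the following properties.
\begin{enumerate}
\item The classes $\varpi x$ and $x$ have the same restriction to $\Bun^{ss}_T$.
\item If $x$ vanishes on $\Bun^{ss}_T$, then $\varpi x=0$.
\item If $C(k)\neq\emptyset$, then $\varpi$, for $T=\cT\times P$, preserves $F^0(\cT\times\Coh)$.
\end{enumerate}
\end{prop}
\begin{proof}
Consider the classes $\gamma'=(n',d')$ with $0\leq n'<n$ and $d'n>dn'$, and write $\gamma-\gamma'=\gamma''=(n'',d'')$. We order them first by slope, and then by rank (or by length, if $n'=0$). Put
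\[c=c(\gamma')=-\chi(\gamma',\gamma'')=n'n''(g-1)+d'n-dn'.\]
Only finitely many $\gamma'$ have $c(\gamma')$ below a given bound.

For a class $x$ on $\Coh_T$, let $x(E'\oplus E''\otimes t)$ be its pull-back to $(\Coh_{\gamma'}\times\Coh_{\gamma''})_T\times B\GG_m$. Divide this polynomial in $t$, with remainder, by the monic polynomial
\[e(t)=\sum_{j=0}^{c}c_j\big(-\RHom(E',E'')\big)\,t^{c-j},\]
and let $\rho(x)$ be the constant term of the quotient. The operator $R_{\gamma'}=p_*q^*\rho$ preserves codimension and vanishes in codimensions less than $c$. In codimension $i$, we define
\[\varpi=(1-R_{\gamma_l})\circ\dots\circ(1-R_{\gamma_1}),\]
where $\gamma_1<\dots<\gamma_l$ are the classes with $c(\gamma_j)\leq i$.

Naturality is clear. Part (i) holds because the image of $p$ contains no semistable bundle. Part (iii) follows from \S\ref{sec tests} and Proposition \ref{prop Hall}, since $e(t)$ is monic with coefficients in $F^0$.

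For (ii), define the type of a non-semistable sheaf to be the class of the first step of its Harder--Narasimhan filtration. Let $U$ be the open substack of sheaves which are semistable or of type at most $\gamma'$, and let $U'\subset U$ be the open substack obtained by excluding type $\gamma'$. If $E\in U$ has a subsheaf $E'$ of class $\gamma'$, then $E'$ is the first Harder--Narasimhan step of $E$, and $\Hom(E',E/E')=0$. Hence over $U$ the morphism $p$ is a closed immersion $\iota\colon S\to U$, with complement $U'$ and normal bundle $\Ext^1(E',E'')$. Moreover $S=q^{-1}(Z)$, where $Z$ is the open substack on which $E'$ is semistable and all non-zero subsheaves of $E''$ have smaller slope than $E'$.

Suppose that $x$ vanishes on $U'_T$. By localisation and homotopy invariance, $x|_{U_T}=\iota_*q^*z$ for some class $z$ on $Z_T$. The self-intersection formula gives
\[x(E'\oplus E''\otimes t)=e(t)\cdot z(E',E''\otimes t)\quad\text{on }Z_T\times B\GG_m.\]
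Thus $\rho(x)|_{Z_T}=z$, and $(1-R_{\gamma'})x$ vanishes on $U_T$. We apply this successively to $\gamma_1,\dots,\gamma_l$. The strata of all other types have codimension greater than $i$, so they do not affect $\CH^i$. This proves (ii).
\end{proof}

Restriction to $\Bun^{ss}_T$ is surjective on Chow groups. So $\varpi$ defines a natural section
\[\ext\colon\CH^*(\Bun^{ss}_T)\to\CH^*(\Coh_T),\qquad \ext(x|_{\Bun^{ss}_T})=\varpi x.\]

\subsection{Approximation by a fixed Quot scheme}

Let $A$ be a line bundle on $C$ with $\ell=d-n\deg A>0$. Let $r\geq 1$, and let $Q$ and $\cT$ be as above. Writing $G$ and $E$ for the universal sheaves, we put
\[\kappa=c_{r\ell}\big(\RHom(\cO^r-G,\ E-A^{\oplus n})\big)\in\CH^{r\ell}(\cT\times\Coh).\]
If $C(k)\neq\emptyset$, this class lies in $F^0$. It defines a natural operator
\[K\colon\CH^*(Q\times T)\to\CH^*(\Coh_T),\qquad K(y)=\pr_*(\kappa\cdot y).\]

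Let $\psi\colon\cT\to\Coh$ be the morphism $G\mapsto G\oplus A^{\oplus n}$. Given $o\in C(k)$, we can adjust its determinant by twisting one summand. This gives a morphism over $P$
\[\Psi\colon\cT\times P\to\Coh,\qquad (G,\Lambda)\mapsto G\oplus A^{\oplus(n-1)}\oplus\big(A\otimes\cP_{\Lambda\otimes\det\psi(G)^{-1}}\big),\]
where $\cP$ is the Poincar\'e bundle of degree $0$. It takes split morphisms to split morphisms, and it induces $\Psi^*\colon\CH^*(\Coh_T)\to\CH^*(Q\times T)$.

\begin{prop}\label{prop approx}
Given $i_0$, one can choose $A$ and $r$ such that the following statements hold, over $k$ and over every extension of $k$, in all codimensions $i\leq i_0$.
\begin{enumerate}
\item Given a rational point $o$ of $C$, we have $K\Psi^*=\id$ on $\CH^i(\Coh_T)$ for every $T\to P$.
\item Let $\cL$ be a line bundle of degree $d$, and let $\Coh^\natural$ be the stack of sheaves $E\in\Coh$ together with an isomorphism $\det E\simeq\cL$. Then every class in $\CH^i(\Coh^\natural\times T)$ is of the form $\pr_*(\kappa\cdot y)$ with $y\in\CH^i(Q\times T)$. No rational point is needed here.
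\end{enumerate}
\end{prop}
\begin{proof}
Choose a quasi-compact open substack $U\subset\Coh$ whose complement has codimension greater than $i_0$ in every fibre over $P$. Choose a line bundle $B_0$ such that $E\otimes B_0$ is globally generated for all $E\in U$. Take $A=(B_0\otimes B)^{-1}$, where $\deg B$ is so large that $h^0(B)>i_0$ and $\Ext^1(A,E)=0$ for all $E\in U$. Take $r\geq\ell+i_0$.

Let $V$ parametrise sheaves $E\in U$ with an injection $A^{\oplus n}\to E$ and a surjection $\cO^r\to E/A^{\oplus n}$. Then $V\to U$ is a composite of two open subsets of vector bundles. We claim that both have complements of codimension greater than $i_0$ in every geometric fibre.

For the first, let $E_0\subset E$ be saturated of rank less than $n$. Choose a section of $E\otimes B_0$ outside $E_0\otimes B_0$. Multiplying it by $H^0(B)$ shows that $\Hom(A,E_0)$ has codimension at least $h^0(B)$ in $\Hom(A,E)$. The claim follows by choosing the $n$ maps $A\to E$ one after another. For the second, consider the fibres of $E/A^{\oplus n}$ at the points of its support. They have dimension at most $\ell$, so the non-surjective maps have codimension at least $r-\ell+1$. It follows that $\CH^i(\Coh_T)\simeq\CH^i(V_T)$ for $i\leq i_0$.

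On the other hand, $V$ is open in the vector bundle over $Q$ of extensions $0\to A^{\oplus n}\to E\to G\to 0$, whose zero section gives $\psi$. The image $Q^\circ$ of $V$ in $Q$ is open, and it is smooth over $P$ because $V$ is. By homotopy invariance, pull-back from $\Coh_T$ to $V_T$ factors through
\[\psi^*\colon\CH^i(\Coh_T)\to\CH^i(Q^\circ_T).\]
So this map is injective for $i\leq i_0$.

By \eqref{eq diagonal}, $\psi^*K(y)$ is the restriction of $y$ along $Q^\circ_T\to Q\times T$. The restriction of $\Psi$ along this morphism is $\psi$. Hence $\psi^*K\Psi^*=\psi^*$, which proves (i).

For (ii), form the fibre products over the Picard stack instead of $P$. Replace $\Psi$ with
\[Q\to\Coh^\natural,\qquad G\mapsto G\oplus A^{\oplus(n-1)}\oplus\big(A\otimes\cL\otimes\det\psi(G)^{-1}\big),\]
where $\det\psi(G)$ is now the determinant line bundle on $C\times Q$. An isomorphism $\det\psi(G)\simeq\cL$ identifies this sheaf with $\psi(G)$, compatibly with determinants. The preceding argument then applies unchanged.
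\end{proof}

\section{Motives of moduli spaces with and without fixed determinant}\label{sec main}

We fix a line bundle $\cL$ of degree $d$, and use it to identify $P$ with $\Jac(C)$.

\subsection{A nilpotence theorem}

We regard $\Pi\in\CH^{r\ell}(Q\times Q\times P)$ as an endomorphism of $\fh(Q)_P$. We write $\Pi_\cL$ for the constant endomorphism with the same fibre over $\cL$.

\begin{thm}\label{thm nilpotence}
Assume that $C(k)\neq\emptyset$. If $\Pi$ is the pull-back of a class in $F^0(\cT\times\cT\times P)$, then $(\Pi-\Pi_\cL)^{2r\ell+1}=0$ with integer coefficients.
\end{thm}
\begin{proof}
By Lemma \ref{lem formal}(iv), $\Pi-\Pi_\cL$ is the pull-back of a class $x\in F^1(\cT\times\cT;P)$. The formula $y\circ z=\int_Qz_{12}\cdot y_{23}$ defines a composition of classes on $\cT\times\cT\times P$, which lifts the composition of relative correspondences on $Q$. By Corollary \ref{cor integral}, the power $y=x^{\circ(2r\ell+1)}$ lies in $F^{2r\ell+1}(\cT\times\cT;P)$. It has codimension $r\ell$, so it vanishes on every test by Lemma \ref{lem formal}(i).

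It remains to see that $y$ vanishes on $T=Q\times Q\times P$. Let $\Delta$ be the class on $\cT\times\cT$ given by the right side of \eqref{eq diagonal}. The class $\Delta_{12}\cdot y_{23}\cdot\Delta_{34}$ on $Q\times\cT\times\cT\times Q\times P$ vanishes on every test of $\cT\times\cT$. So it lies in $F^s(\cT\times\cT;T)$ for all $s$. Applying $\int_Q$ twice gives the pull-back of $y$ to $T$. By Corollary \ref{cor integral}, this class lies in $F^s(\Spec k;T)$ for all $s$, and is therefore zero.
\end{proof}

\subsection{Curves with a rational point}

\begin{proof}[Proof of Theorem \ref{main thm stack}]
Apply Proposition \ref{prop approx} with $i_0=i$. For every $T'\to P$, the operator $\Psi^*\varpi K$ is then an idempotent of $\CH^i(Q\times T')$, and $\Psi^*\circ\ext$ identifies $\CH^i(\Bun^{ss}_{T'})$ with its image. By naturality, this operator is the action of the pull-back to $Q\times Q\times T'$ of
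\[\Pi=(\id\times\Psi)^*\varpi\kappa\in F^0(\cT\times\cT\times P).\]

Take $T'=P\times T$, and map it to $P$ first by the projection and then by the constant map with value $\cL$. We obtain two idempotents of $\CH^i(Q\times P\times T)$, given by $\Pi$ and $\Pi_\cL$. Their images are the two groups in the statement. They are conjugate, naturally in $T$, by Theorem \ref{thm nilpotence} and Lemma \ref{lem idempotents}.
\end{proof}

For the rest of the paper, $n$ and $d$ are coprime. We put
\[M=\fh_P(\cN),\qquad M_0=\fh(\cN_\cL)_P.\]
An isomorphism $M\to M_0$ can always be \emph{normalised}, that is, made the identity over $\cL$, by composing it with a constant automorphism of $M_0$.

\begin{prop}\label{prop point}
If $C(k)\neq\emptyset$, then $M\simeq M_0$ in $\CHM(P,\ZZ)$.
\end{prop}
\begin{proof}
Scalars act on the line bundles $\det\RG(E)$ and $\det\RG(E(o))$ on $\Coh$ with the coprime weights $\chi=d+n(1-g)$ and $\chi+n$. So some product $\lambda$ of their powers has weight $1$, and $c_1(\lambda)\in F^0$. The morphism $\tau\colon\Coh\to\Coh$ given by $E\otimes\lambda^{-1}$ is a morphism over $P$, and it takes split morphisms to split morphisms. Along the $\GG_m$-gerbe $v\colon\Bun^{ss}\to\cN$, the family $E\otimes\lambda^{-1}$ descends to a universal bundle. This gives a section $\nu$ of $v$ with $\nu v=\tau|_{\Bun^{ss}}$.

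Apply Proposition \ref{prop approx} with $i_0=\dim\cN_\cL$. The natural operators
\[\alpha=\Psi^*\circ\ext\circ v^*,\qquad\beta=\nu^*\circ K\]
define morphisms $\alpha\colon M\to\fh(Q)_P$ and $\beta\colon\fh(Q)_P\to M$. The relative diagonal of $\cN$ has codimension $i_0$, so it is fixed by $\beta\alpha$. Hence $\beta\alpha=\id$, and $M$ is the image of the projector $\Pi=\alpha\beta$. Taking fibres over $\cL$ shows that $M_0$ is the image of $\Pi_\cL$.

As an operator, $\alpha\beta=\Psi^*\varpi\tau^*K$. Therefore $\Pi$ is the pull-back of
\[(\id\times\Psi)^*\,\varpi\,(\id\times\tau)^*\kappa\in F^0(\cT\times\cT\times P).\]
By Theorem \ref{thm nilpotence} and Lemma \ref{lem idempotents}, the projectors $\Pi$ and $\Pi_\cL$ are conjugate.
\end{proof}

\subsection{Arbitrary curves}

We now drop the assumption that $C$ has a rational point. The next proposition will deal with the primes dividing $n$, and the one after it with all other primes.

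\begin{prop}\label{prop degree e}
Suppose that $C$ has a point $o$ over a separable extension $k'/k$ of degree $e$. Then $M\simeq M_0$ in $\CHM(P,\ZZ[1/e])$.
\end{prop}
\begin{proof}
In the previous proof, $Q$, $\kappa$, $K$, $\varpi$ and $v$ are defined over $k$. Only $\Psi$, $\tau$ and $\nu$ depend on $o$. For each of these three morphisms $f$, replace $f^*$ with the operator
\[\bar f^*=e^{-1}\,\cores_{k'/k}\circ f^*\circ\res_{k'/k}.\]
We still have $K\bar\Psi^*=\id$ in codimensions at most $i_0$, as well as $\bar\nu^*v^*=\id$, and $v^*\bar\nu^*=\bar\tau^*$ on $\Bun^{ss}$. So $M$ is the image of the projector $\Pi=\bar\Psi^*\varpi\bar\tau^*K$, with coefficients in $\ZZ[1/e]$.

After base change to $k'$, the operator $e\bar f^*$ becomes a sum, over the fields $k''$ occurring in $k'\otimes_kk'$, of operators $\cores_{k''/k'}\circ f^*\circ\res_{k''/k'}$. Here $f$ is formed using some rational point of $C_{k''}$. These operators preserve $F^0$ by Lemma \ref{lem base point}. Thus Theorem \ref{thm nilpotence} applies to $e^2\Pi$ over $k'$. Base change to $k'$ is injective on Chow groups once $e$ is inverted. Hence $\Pi-\Pi_\cL$ is nilpotent, and we conclude by Lemma \ref{lem idempotents}.
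\end{proof}

\begin{prop}\label{prop invert n}
We have $M\simeq M_0$ in $\CHM(P,\ZZ[1/n])$.
\end{prop}
\begin{proof}
In this proof, all Chow groups have coefficients in $\ZZ[1/n]$. Let $\Gamma=\Jac(C)[n]$. We first show that, for each point $\eta$ of $\Gamma$, the graph of $\eta$ acting on $\cN_\cL$ is rationally equivalent to the diagonal over $k(\eta)$.

The obstruction to representing $\eta$ by a line bundle is an $n$-torsion Brauer class. It is split by an extension whose degree divides a power of $n$, and Chow groups inject under such an extension. So we may assume that $\eta$ is a line bundle over the ground field, with $\eta^{\otimes n}\simeq\cO_C$.

The gerbe $\Bun^{ss}_{n,\cL}\to\cN_\cL$ carries the line bundles $\Hom(\cL,\det E)$ and $\det\RG(E)$, of coprime weights $n$ and $\chi$. It is therefore trivial. The semistable locus $\cN^\natural\subset\Coh^\natural$ is the complement of the zero section in the first of these line bundles. Hence, for some divisor class $\xi$ on $\cN_\cL$, we have
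\[\CH^*(\cN^\natural\times T)=\CH^*(\cN_\cL\times T)[t]/(nt+\xi)=\CH^*(\cN_\cL\times T).\]
By Proposition \ref{prop approx}(ii) with $T=\cN_\cL$, the diagonal of $\cN_\cL$ has the form $\pr_*(\kappa\cdot y)$ on $\cN^\natural\times\cN_\cL$.

The action of $\eta$ lifts to $\cN^\natural$. The element $[\eta]-1$ of $K_0(C)\simeq\ZZ\oplus\Pic(C)$ is killed by $n$. So replacing $E$ with $E\otimes\eta$ changes the $K$-theory class defining $\kappa$ by an $n$-torsion element. The total Chern class $c$ of this element satisfies $c^n=1$, and hence $c=1$ since $n$ is inverted. Thus $\eta$ fixes $\kappa$, and therefore it fixes the class of the diagonal. This proves our first claim.

Now consider the two finite flat morphisms of degree $n^{2g}$ over $P$
\[\cN\xleftarrow{\ \phi\ }\cN_\cL\times\Jac(C)\xrightarrow{\ \phi'\ }\cN_\cL\times P,\qquad\phi'(E,\Lambda)=(E,\cL\otimes\Lambda^{\otimes n}).\]
They are torsors for two actions of $\Gamma$, which differ only by the action on $\cN_\cL$. After any smooth base change $T\to P$, each of $\phi^*\phi_*$ and $\phi'^*\phi'_*$ is the sum over the points $\eta\in\Gamma$, counted with their multiplicities, of the corestrictions of the corresponding actions of $\eta$. By the claim, these two operators agree. Hence
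\[(\phi_*\phi'^*)(\phi'_*\phi^*)=\phi_*\phi^*\phi_*\phi^*=n^{4g},\]
and likewise in the other order. So $\phi'_*\phi^*$ is an isomorphism.
\end{proof}

Motives which are isomorphic at every prime need not a priori be isomorphic. In our situation the local isomorphisms can be glued, because they can all be normalised.

\begin{thm}\label{thm general}
Over any field $k$, there is a normalised isomorphism $M\simeq M_0$ in $\CHM(P,\ZZ)$.
\end{thm}
\begin{proof}
Let $p$ be a prime dividing $n$, so that $p$ does not divide $d$. The line bundle $\cL$ comes from a divisor supported on points with separable residue fields. This is clear if $k$ is finite; otherwise write $\cL$ as a quotient of very ample line bundles and apply Bertini's theorem. One of these points has degree prime to $p$. By Proposition \ref{prop degree e}, we have $M\simeq M_0$ with coefficients in $R_p=\ZZ_{(p)}$. By Proposition \ref{prop invert n}, the same holds for $R_0=\ZZ[1/n]$.

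Let $i$ and $j$ range over $0$ and the primes dividing $n$. Choose normalised isomorphisms $f_i\colon M\to M_0$ over $R_i$. Write $f_i=u_i/m_i$, where $m_i$ is an integer invertible in $R_i$, and $u_i$ is an integral morphism whose fibre over $\cL$ is $m_i\cdot\id$. For $j\neq i$, the element
\[x_{ij}=u_jf_i^{-1}-m_j\in\End(M_0)\otimes R_i\]
vanishes over $\cL$. For fixed $i$, the finitely many products of $2g+1$ of these elements are torsion, by Lemma \ref{lem rational nilp}. So they are killed by a positive integer $b_i$, where we may take $b_0$ prime to $n$ and $b_p$ a power of $p$.

Put $B_j=\prod_{i\neq j}b_i$. Every prime factor of $m_0B_0$ divides $n$, while $m_pB_p$ is prime to $p$. Hence there are integers $a_j$ with $\sum a_jm_jB_j=1$. The integral morphism $f=\sum a_jB_ju_j$ is the identity over $\cL$, and over $R_i$ it satisfies
\[ff_i^{-1}=1+\sum_{j\neq i}a_jB_jx_{ij}.\]
As $b_i$ divides each $B_j$ with $j\neq i$, the last sum is nilpotent. Thus $f$ is an isomorphism over every $R_i$. It follows that $\Hom(X,M)\to\Hom(X,M_0)$ is bijective at every prime, for every motive $X$. Therefore $f$ is an isomorphism.
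\end{proof}

Forgetting the base $P$ completes the proof of Theorem \ref{main thm}.

\subsection{Consequences}\label{sec consequences}

\begin{proof}[Proof of Corollary \ref{main cor}]
For (i), take the fibre over $\cL'$ of the isomorphism in Theorem \ref{thm general}.

For (ii), take Chow groups. Since the isomorphism is normalised, it identifies restriction from $\cN$ to $\cN_\cL$ with restriction from $\cN_\cL\times P$ to $\cN_\cL\times\{\cL\}$. The latter is split surjective.

For (iii), let $N=\dim\cN$. Lift the isomorphism of Theorem \ref{main thm} and its inverse to classes in $K_0$ of the product which are supported in codimension $N$. The map from Chow groups to the graded pieces of the codimension filtration on $K_0$ respects products, pull-backs and push-forwards \cite[Example 15.1.5]{Fulton}. So both composites of these lifts differ from the class of the diagonal by classes supported in codimension greater than $N$. Such classes are nilpotent under composition. Hence the lifts are invertible $K_0$-correspondences, and they induce isomorphisms on all $K$-groups.
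\end{proof}

\end{document}
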